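\documentclass[reqno, oneside]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}

\renewcommand{\O}{\operatorname{O}}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\RO}{RO}
\newcommand{\at}{\mathit{at}}
\newcommand{\pt}{\mathit{pt}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\N}{\mathsf N}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\SMT}{\mathbf{SMT}}
\newcommand{\FMT}{\mathbf{FMT}}
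\newcommand{\Frm}{\mathbf{Frm}}
\newcommand{\SFrm}{\mathbf{SFrm}}
\newcommand{\gen}[1]{\langle #1\rangle}
\setlist[enumerate]{font=\normalfont}

\title[Free McKinsey-Tarski algebras]{Free McKinsey-Tarski algebras and the Boolean reflection problem for frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezhanishvili and Raviprakash proved that the open element functor from MT-algebras to frames is essentially surjective, and that it restricts to an equivalence between spatial sober MT-algebras and spatial frames. We extend this equivalence from two-valued points to Boolean-valued points. When all complete Boolean algebras are admitted as values, the frames that occur are those with a Boolean reflection. Our main result is that these are exactly the frames whose third assembly is Boolean. Thus, the assembly tower of a frame either stops within three steps or never stops. The bound is optimal, and the two intermediate steps correspond to the $T_{1/2}$ and $T_0$ separation axioms. We also answer the remaining questions of Bezhanishvili and Raviprakash on higher separation axioms.
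\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A McKinsey-Tarski algebra, or MT-algebra, is a complete Boolean algebra with an interior operator. Bezhanishvili and Raviprakash \cite{BR} developed these algebras as a setting for pointfree topology, and compared them to frames through the functor $\O:\MT\to\Frm$ of open elements. The comparison rests on two theorems: $\O$ is essentially surjective \cite[Thm.~4.2]{BR}, and it restricts to an equivalence between spatial sober MT-algebras and spatial frames \cite[Thm.~5.18]{BR}. The first theorem covers all frames but not their homomorphisms, while the second covers homomorphisms but only spatial frames. Our aim is to determine how far frames and their homomorphisms can be represented together.

Later work has approached this problem through the Funayama envelope, which is the MT-algebra used in the proof of essential surjectivity. This construction is not functorial \cite{BPP,Arrieta,BR}. It becomes so if MT-morphisms are replaced by proximity morphisms \cite{BRSW}, and the frame homomorphisms that do lift to Funayama envelopes were characterized by Arrieta and Suarez \cite{AS}. Here we keep the MT-morphisms and allow the representing algebra to vary. Sobriety asks that homomorphisms $\O(M)\to 2$ extend to $M$. Replacing $2$ by a class $\B$ of complete Boolean algebras produces a category of MT-algebras on which $\O$ is full and faithful. If $\B$ is a set, the image is easy to describe, and $\B=\{2\}$ gives the equivalence of \cite{BR}. The substantial case is when $\B$ consists of all complete Boolean algebras. We call the resulting MT-algebras free. Their frames of opens are the frames that have a reflection into complete Boolean algebras.

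Describing these frames is an old problem. Isbell \cite{Isbell} introduced the assembly $\N L$ of a frame $L$, in which the elements of $L$ are freely complemented. Iteration gives the tower
\[
L\to \N L\to \N^2L\to\cdots\to\N^\alpha L\to\cdots,
\]
and $L$ has a Boolean reflection iff the tower stops at some ordinal. By the theorem of Gaifman \cite{Gaifman} and Hales \cite{Hales}, it need not stop (see \cite[Sec.~II.2]{Johnstone}). The frames for which $\N L$ is Boolean were described by Beazer and Macnab \cite{BM} and, in the spatial case, by Simmons \cite{Simmons80}. The general problem is studied in Wilson's thesis \cite{Wilson}. The work closest to ours is that of Plewe \cite{Plewe}, which treats the first few levels of the tower and conditions under which it does not stop; see also \cite{Simmons14,Chen}. As far as we know, no bound on the stopping ordinal has been available. Our main result (Theorem~\ref{thm: main}) is the following:
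\begin{quote}
\emph{A frame $L$ has a Boolean reflection iff it is the frame of opens of a free MT-algebra iff $\N^3L$ is Boolean.}
\end{quote}
It follows that these frames form the largest full subcategory of $\Frm$ that contains the Boolean frames and can be represented functorially by MT-algebras. The number $3$ cannot be lowered.

After collecting the necessary background in Section~\ref{sec: prelim}, we treat Boolean-valued points in Section~\ref{sec: points} and prove the main result in Section~\ref{sec: main}. In Section~\ref{sec: lower}, we show that the free MT-algebra over $L$ is $T_{1/2}$ iff $\N L$ is Boolean, that it is $T_0$ iff $\N^2L$ is Boolean, and that it may fail to be $T_0$.

Section~\ref{sec: higher} concerns the open problems at the end of \cite{BR}. The first problem and the first part of the second were solved in \cite{BMRS}. We answer the others in the negative. The functor $\O$ is not full on $T_i$-algebras for $i=2,3,3\frac12,4$; a frame that is fit and strongly Hausdorff need not come from a Hausdorff MT-algebra; and the space of atoms of a normal MT-algebra need not be normal. The second of these strengthens a counterexample announced without proof in \cite[Sec.~3]{BMRS}.

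\section{Preliminaries}\label{sec: prelim}

In this section we fix notation and state the known results on which the main theorem depends. We work in ZFC and refer to \cite{Johnstone,PP12} for frames.

A \emph{Boolean frame} is a complete Boolean algebra. Frame homomorphisms between Boolean frames preserve all joins, meets, and complements, and we call them \emph{complete homomorphisms}. We say that $a$ \emph{meets} $b$ if $a\wedge b\ne0$. For a subset $S$ of a Boolean frame $B$, let $\gen S$ be the least subset of $B$ that contains $S$ and is closed under complements and arbitrary joins. We say that $S$ \emph{generates} $B$ if $\gen S=B$. The following facts will be used without further mention.
\begin{itemize}
\item If $g$ is a complete homomorphism, then $g[\gen S]=\gen{g[S]}$. Two complete homomorphisms that agree on $S$ agree on $\gen S$.
\item For $a\in B$, put $S_a=\{s\wedge a\mid s\in S\}$. The map $x\mapsto x\wedge a$ is a complete homomorphism onto $B_a={\downarrow}a$. So if $S$ generates $B$, then $S_a$ generates $B_a$. If moreover $S_a\subseteq\{0,a\}$, then $a$ is $0$ or an atom.
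\end{itemize}
For a frame $L$, the \emph{Booleanization} $\{u^{**}\mid u\in L\}$ is a Boolean frame, and $u\mapsto u^{**}$ is a frame homomorphism onto it that sends only $0$ to $0$.

An \emph{MT-algebra} can be given as a Boolean frame $M$ together with a subframe $\O(M)$ of \emph{open} elements. Their complements are \emph{closed}, and $\lozenge a$ is the least closed element above $a$. An \emph{MT-morphism} is a complete homomorphism that sends open elements to open elements. We call $M$ \emph{discrete} if $\O(M)=M$. The \emph{relativization} $M_a$ is the MT-algebra with $\O(M_a)=\O(M)_a$.

An element is \emph{locally closed} if it has the form $u\wedge\neg v$ with $u,v$ open. The set $\LC(M)$ of these elements is closed under finite meets. An element is \emph{weakly locally closed} if it has the form $c\wedge\bigwedge S$ with $c$ closed and $S\subseteq\O(M)$. Following \cite{BR}, $M$ is a $T_0$-, $T_{1/2}$-, or $T_1$-algebra if it is join-generated by its weakly locally closed, locally closed, or closed elements, respectively. It is a $T_2$-algebra, or \emph{Hausdorff}, if it is join-generated by the elements $a$ with $a=\bigwedge\{\lozenge u\mid a\le u\in\O(M)\}$. A $T_1$-algebra is $T_3$, $T_{3\frac12}$, or $T_4$ if $\O(M)$ is regular, completely regular, or normal, respectively. The corresponding full subcategories $\MT_i$ decrease with $i$ and contain all discrete algebras.

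\begin{theorem}[{\cite[Thms.~4.2, 6.5]{BR}}]\label{thm: Funayama}
Every frame is isomorphic to $\O(M)$ for a $T_{1/2}$-algebra $M$, its Funayama envelope, and $M$ is unique up to isomorphism. In particular, every frame embeds into a Boolean frame.
\end{theorem}

The \emph{assembly} $\N L$ is the frame of nuclei on $L$. We regard $L$ as a subframe of $\N L$.

\begin{theorem}[see {\cite[Sec.~II.2]{Johnstone}}]\label{thm: assembly}
Each element of $L$ is complemented in $\N L$, and each element of $\N L$ is a join of elements $u\wedge\neg v$ with $u,v\in L$. Each frame homomorphism from $L$ to a Boolean frame extends uniquely to $\N L$.
\end{theorem}

Put $\N^0L=L$ and $\N^{\alpha+1}L=\N\N^\alpha L$, and take colimits in $\Frm$ at limit ordinals. By induction, each frame homomorphism from $L$ to a Boolean frame factors uniquely through $L\to\N^\alpha L$. A \emph{Boolean reflection} of $L$ is a homomorphism $L\to B$ that has this factorization property and in which $B$ is Boolean.

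\begin{theorem}[Gaifman-Hales \cite{Gaifman,Hales}; see also \cite{Solovay}]\label{thm: GH}
There are countably generated Boolean frames of arbitrarily large cardinality.
\end{theorem}

\section{Boolean-valued points}\label{sec: points}

In this section we generalize the equivalence between $\SMT_{\mathbf{Sob}}$ and $\SFrm$, the categories of spatial sober MT-algebras and spatial frames. The arguments are of a standard categorical kind, and they lead to the notion of a free MT-algebra.

\begin{definition}
Let $\B$ be a class of Boolean frames.
\begin{enumerate}
\item Let $\Frm_\B$ be the full subcategory of $\Frm$ of those frames whose elements are separated by frame homomorphisms into members of $\B$.
\item Let $\MT_\B$ be the full subcategory of $\MT$ of those $M$ such that the Boolean frame $M$ belongs to $\Frm_\B$, $\O(M)$ generates $M$, and each frame homomorphism $\O(M)\to B$ with $B\in\B$ extends to a complete homomorphism $M\to B$.
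\end{enumerate}
\end{definition}

\begin{lemma}\label{lem: bounded}
Let $L\in\Frm_\B$. Suppose the cardinalities of the algebras $\gen{h[L]}$, where $h:L\to B$ is a frame homomorphism and $B\in\B$, are bounded. Then $L\cong\O(M)$ for some $M\in\MT_\B$.
\end{lemma}

\begin{proof}
There is a set of homomorphisms $h_j:L\to B_j$, with $B_j\in\B$, such that each of the maps $h:L\to\gen{h[L]}$ is the composite of some $h_j:L\to\gen{h_j[L]}$ with an isomorphism. The induced map $e:L\to\prod_jB_j$ is one-to-one because $L\in\Frm_\B$. Let $M=\gen{e[L]}$ and $\O(M)=e[L]$. The projections $\pi_j$ separate the elements of $M$, and they satisfy $\pi_j[M]=\gen{h_j[L]}$ and $\pi_j\circ e=h_j$. Thus, $M\in\MT_\B$.
\end{proof}

\begin{theorem}\label{thm: B}
The restriction $\O:\MT_\B\to\Frm_\B$ is full and faithful. If $\B$ is a set, then it is an equivalence.
\end{theorem}

\begin{proof}
The restriction is well defined since $\Frm_\B$ is closed under subframes, and it is faithful since $\O(M)$ generates $M$. Let $M,M'\in\MT_\B$ and let $h:\O(M)\to\O(M')$ be a frame homomorphism. We may view $M'$ as a complete subalgebra of a product $\prod_jB_j$ of members of $\B$. Extending each coordinate of $h$ gives a complete homomorphism $g:M\to\prod_jB_j$, and $g[M]=\gen{h[\O(M)]}\subseteq M'$. Therefore, $g$ is an MT-morphism $M\to M'$ extending $h$. If $\B$ is a set, then Lemma~\ref{lem: bounded} applies to every $L\in\Frm_\B$.
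\end{proof}

\begin{remark}
For $\B=\{2\}$ we have $\Frm_\B=\SFrm$, and $\MT_\B=\SMT_{\mathbf{Sob}}$ by \cite[Rem.~5.5, Lem.~5.16]{BR}. So \cite[Thm.~5.18]{BR} is a special case of Theorem~\ref{thm: B}. By Theorem~\ref{thm: Funayama}, the set $\B$ can be chosen so that $\Frm_\B$ contains $\SFrm$ together with any prescribed set of frames. In particular, every small diagram of frames is, up to isomorphism, the image under $\O$ of a diagram of MT-algebras.
\end{remark}

If $\B$ is the class of all Boolean frames, then $\Frm_\B=\Frm$, and we write $\FMT$ for $\MT_\B$.

\begin{definition}
An MT-algebra $M$ is \emph{free} (over $\O(M)$) if $M\in\FMT$; that is, if $\O(M)$ generates $M$ and each frame homomorphism from $\O(M)$ to a Boolean frame extends to a complete homomorphism on $M$.
\end{definition}

\begin{lemma}\label{lem: free}
For an MT-algebra $M$, the following are equivalent.
\begin{enumerate}
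\item $M$ is free.
\item For each $M'\in\MT$, each frame homomorphism $\O(M)\to\O(M')$ extends uniquely to an MT-morphism $M\to M'$.
\item The inclusion $\O(M)\to M$ is a Boolean reflection.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1)$\Rightarrow$(2), extend the composite $\O(M)\to\O(M')\subseteq M'$. For (2)$\Rightarrow$(3), let $M'$ be discrete. For (3)$\Rightarrow$(1), extend the inclusion $\O(M)\to\gen{\O(M)}$ to a complete homomorphism $g:M\to\gen{\O(M)}$. Viewed as a map $M\to M$, it is the identity by uniqueness. Thus, $\gen{\O(M)}=M$.
\end{proof}

\section{Free MT-algebras and the third assembly}\label{sec: main}

In this section we determine the image of $\O:\FMT\to\Frm$. We first locate the assembly tower inside a free MT-algebra $M$. We then show that if its third level does not exhaust $M$, then some part of $M$ can be divided into two dense halves over and over again. Such a division makes it possible to map $M$ onto arbitrarily large Boolean frames, which is absurd.

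\begin{definition}
For an MT-algebra $M$, let $\Sigma_0(M)=\O(M)$, and let $\Sigma_{n+1}(M)$ be the set of joins of elements $s\wedge\neg t$ with $s,t\in\Sigma_n(M)$.
\end{definition}

Each $\Sigma_{n+1}(M)$ is a subframe of $M$ containing the elements of $\Sigma_n(M)$ and their complements. The elements of $\Sigma_1(M)$ are the joins of locally closed elements.

\begin{lemma}\label{lem: tower}
Let $M$ be free, $L=\O(M)$, and $n<\omega$. Then $\N^nL\cong\Sigma_n(M)$, and $\N^nL$ is Boolean iff $\Sigma_n(M)=M$.
\end{lemma}

\begin{proof}
Let $e_n:\N^nL\to M$ extend the inclusion of $L$. By Theorem~\ref{thm: assembly} and induction, its image is $\Sigma_n(M)$. Choose an embedding $f$ of $\N^nL$ into a Boolean frame $B$, and extend $f|_L$ to a complete homomorphism $g:M\to B$. Then $g\circ e_n$ and $f$ agree on $L$, so they are equal, and hence $e_n$ is one-to-one. Finally, a Boolean subframe of $M$ is closed under complements and joins, so it equals $M$ as soon as it contains $L$.
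\end{proof}

The next definition is the algebraic form of being nowhere dense in the Skula topology.

\begin{definition}
Let $M$ be an MT-algebra and $a\in M$.
\begin{enumerate}
\item An element $d\le a$ is \emph{thin in $a$} if for each $\ell\in\LC(M)$ that meets $a$, there is $\ell'\in\LC(M)$ such that $\ell'\le\ell$, $\ell'$ meets $a$, and $\ell'\wedge d=0$.
\item We call $a$ \emph{solid} if no nonzero element is thin in $a$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem: solid}
Suppose $\O(M)$ generates $M$. If $a$ is solid, then $a\in\Sigma_3(M)$ and $M_a$ is a $T_{1/2}$-algebra.
\end{lemma}

\begin{proof}
Write $S=\Sigma_1(M)$. For $s\in S$, put
\[
s'=\bigvee\{\ell\in\LC(M)\mid \ell\wedge s\wedge a=0\}\in S.
\]
Then $s\wedge s'\wedge a=0$. We show that $d=a\wedge\neg s\wedge\neg s'$ is thin in $a$. Let $\ell\in\LC(M)$ meet $a$. If $\ell\wedge s\wedge a=0$, then $\ell\le s'$, and we take $\ell'=\ell$. Otherwise, $\ell\wedge k$ meets $a$ for some locally closed $k\le s$, and we take $\ell'=\ell\wedge k$. Since $a$ is solid, $d=0$, and so $a\le s\vee s'$.

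Now let
\[
\hat a=\neg\bigvee\{s\wedge\neg t\mid s,t\in S,\ s\wedge a\le t\}.
\]
Then $a\le\hat a$, and $\hat a\in\Sigma_3(M)$ because $\neg\hat a\in\Sigma_2(M)$. Moreover, for $s,t\in S$,
\begin{equation}\label{eq: hat}
s\wedge a\le t\implies s\wedge\hat a\le t. \tag{\dag}
\end{equation}
Applying \eqref{eq: hat} to $(s\wedge s')\wedge a\le0$ and $1\wedge a\le s\vee s'$, we see that $s'\wedge\hat a$ is the complement of $s\wedge\hat a$ in $M_{\hat a}$. Therefore, $S_{\hat a}$ is closed under complements and joins in $M_{\hat a}$. Since it generates $M_{\hat a}$, we have $S_{\hat a}=M_{\hat a}$. In particular, $\hat a\wedge\neg a=s\wedge\hat a$ for some $s\in S$. Then $s\wedge a=0$, so $s\wedge\hat a=0$ by \eqref{eq: hat}. Thus, $a=\hat a\in\Sigma_3(M)$. The equality $S_a=M_a$ says that $M_a$ is $T_{1/2}$.
\end{proof}

Our task is now to find enough solid elements. For $a\in M$, let
\[
\sigma a=\neg\bigvee\{\ell\in\LC(M)\mid\ell\wedge a=0\}.
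\]
This is the closure operator whose open elements form $\Sigma_1(M)$. If $\ell$ is locally closed, then $\ell,\neg\ell\in\Sigma_1(M)$. Consequently,
\begin{equation}\label{eq: sep}
d\le\ell\ \text{ and }\ d'\wedge\ell=0\implies\sigma d\wedge\sigma d'=0. \tag{\ddag}
\end{equation}
The following is a strong form of Hewitt's resolvability \cite{Hewitt}.

\begin{definition}
A nonzero $a\in M$ \emph{splits} if there are disjoint sets $D^0(a)$ and $D^1(a)$ of nonzero elements below $a$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item $\sigma d\wedge\sigma d'=0$ for distinct $d,d'\in D^0(a)\cup D^1(a)$;
\item each open element that meets $a$ meets a member of $D^0(a)$ and a member of $D^1(a)$.
\end{enumerate}
\end{definition}

Observe that (S1) refers to $\Sigma_1(M)$, while (S2) refers only to $\Sigma_0(M)$. The next lemma exploits this difference: a thin element is dense in its own closure, and yet it stays thin there.

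\begin{lemma}\label{lem: split}
Let $M$ be an MT-algebra and $0\ne a\in M$. If no nonzero element below $a$ is solid, then $a$ splits.
\end{lemma}

\begin{proof}
Call a pair $(\ell,d)$ \emph{good} if $\ell\in\LC(M)$, $d$ is nonzero and thin in $a\wedge\ell$, and $\ell\le\lozenge d$.

Let $u$ be an open element that meets $a$. We show that there is a good pair $(\ell,d)$ with $\ell\le u$. Since $a\wedge u$ is not solid, some $d\ne0$ is thin in $a\wedge u$. Put $\ell=u\wedge\lozenge d$, so $d\le a\wedge\ell$. If $k\in\LC(M)$ meets $a\wedge\ell$, then $k\wedge\ell$ is locally closed and meets $a\wedge u$. Hence, some locally closed $k'\le k\wedge\ell$ meets $a$ and is disjoint from $d$. Thus, $d$ is thin in $a\wedge\ell$, and $(\ell,d)$ is good.

By Zorn's lemma, there is a maximal family $\{(\ell_j,d_j)\mid j\in J\}$ of good pairs for which the elements $a\wedge\ell_j$ are pairwise disjoint. Put $D^1(a)=\{d_j\mid j\in J\}$. Let $D^0(a)$ be a maximal pairwise disjoint set of nonzero elements of the form $a\wedge k$, where $k\in\LC(M)$ is disjoint from every $d_j$.

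Each $d_j$ lies below $\ell_j$, which is disjoint from the other members of $D^1(a)$. Each $a\wedge k\in D^0(a)$ lies below $k$, which is disjoint from the other members of $D^0(a)$ and from all members of $D^1(a)$. So the two sets are disjoint, and (S1) follows from \eqref{eq: sep}.

For (S2), let $u$ be open and meet $a$. There is a good pair $(\ell,d)$ with $\ell\le u$, so by maximality $u$ meets some $a\wedge\ell_j$. Since $\ell_j\le\lozenge d_j$ and $u$ is open, $u$ meets $d_j\in D^1(a)$. Since $d_j$ is thin in $a\wedge\ell_j$, there is a locally closed $k\le u\wedge\ell_j$ that meets $a$ and is disjoint from $d_j$. As $k\le\ell_j$, it is disjoint from the other members of $D^1(a)$ as well. By the maximality of $D^0(a)$, the element $a\wedge k$ meets a member of $D^0(a)$, and hence so does $u$.
\end{proof}

We next show that repeated splitting is incompatible with freeness. The proof is a forcing argument in algebraic form, in which the choices between $D^0$ and $D^1$ record an arbitrary Boolean-valued real. Reduction to the Gaifman-Hales theorem is the established way of ruling out a Boolean reflection (see \cite{Johnstone,Wilson,Plewe}), and we claim no priority for criteria of this type. What matters here is that Lemma~\ref{lem: split} supplies the hypothesis.

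\begin{lemma}\label{lem: coding}
Let $M$ be an MT-algebra and $0\ne b\in M$. If each nonzero $a\le b$ splits, then $M$ is not free.
\end{lemma}

\begin{proof}
For an element $y$ of a Boolean frame, write $y^1=y$ and $y^0=\neg y$. Fix $D^0(a)$ and $D^1(a)$ for each nonzero $a\le b$, and define
\[
A_0=\{b\},\qquad A^i_{n+1}=\bigcup\{D^i(a)\mid a\in A_n\},\qquad A_{n+1}=A_{n+1}^0\cup A_{n+1}^1.
\]
By (S1), the monotonicity of $\sigma$, and induction, $\sigma d\wedge\sigma d'=0$ for distinct $d,d'\in A_n$, and $A^0_{n+1}\cap A^1_{n+1}=\varnothing$. Therefore, the elements $x_n=\bigvee\{\sigma d\mid d\in A^1_{n+1}\}$ satisfy
\[
\sigma d\le x_n^i\quad\text{for all } d\in A^i_{n+1}\text{ and } i\in\{0,1\}.
\]

By Theorem~\ref{thm: GH}, there is a Boolean frame $B$ with $|B|>|M|$ that is generated by a sequence $r_0,r_1,\dots$. Let $P$ be the set of quadruples $p=(n_p,a_p,m_p,w_p)$ such that:
\begin{itemize}
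\item $n_p<\omega$, $a_p\in A_{n_p}$, $0\ne m_p\in\O(M_{a_p})$, and $0\ne w_p\in B$;
\item for each $j<n_p$ there is $i\in\{0,1\}$ with $\sigma a_p\le x_j^i$ and $w_p\le r_j^i$.
\end{itemize}
Put $q\le p$ if $n_q\ge n_p$, $a_q\le a_p$, $m_q\le m_p$, and $w_q\le w_p$. Let $\rho$ be the homomorphism from the frame of downsets of $P$ onto its Booleanization $C$. For downsets $E$ and $F$, we have $\rho E\le\rho F$ iff each member of $E$ lies above a member of $F$. Write $[p]=\rho({\downarrow}p)$.

\begin{claim}
$\bigvee\{[p]\mid n_p>j\}=1$ for each $j<\omega$.
\end{claim}

\begin{proof}
It is enough to find, below each $p=(n,a,u\wedge a,w)$ with $u\in\O(M)$, some $q$ with $n_q=n+1$. Choose $i$ such that $w$ meets $r_n^i$. By (S2), $u$ meets some $d\in D^i(a)$. Since $\sigma d\le\sigma a\wedge x_n^i$, the quadruple $q=(n+1,d,u\wedge d,w\wedge r_n^i)$ belongs to $P$, and $q\le p$.
\end{proof}

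Define $h:\O(M)\to C$ and $f:B\to C$ by
\[
h(u)=\rho\{p\mid m_p\le u\}\qquad\text{and}\qquad f(w)=\rho\{p\mid w_p\le w\}.
\]
Both maps preserve finite meets. If $m_p\le\bigvee_ju_j$ with each $u_j$ open, then $m_p$ meets some $u_j$, and replacing $m_p$ by $m_p\wedge u_j$ gives $q\le p$ with $m_q\le u_j$. So $h$ preserves arbitrary joins, and the same argument applies to $f$. If $w\ne0$, then $(0,b,b,w)\in P$, so $f(w)\ne0$. Thus, $h$ is a frame homomorphism and $f$ is a one-to-one complete homomorphism.

Suppose that $h$ extends to a complete homomorphism $g:M\to C$. Let $p\in P$, and let $u,v$ be open elements such that $u\wedge\neg v$ is disjoint from $a_p$. If $q\le p$ and $m_q\le u$, then $m_q\le u\wedge a_p\le v$. Therefore, $[p]\wedge h(u)\le h(v)$, which means that $[p]\wedge g(u\wedge\neg v)=0$. Since $g$ is complete, we obtain $[p]\le g(\sigma a_p)$. We also have $[p]\le f(w_p)$. So whenever $n_p>j$, the definition of $P$ gives
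\[
[p]\le\big(g(x_j)\wedge f(r_j)\big)\vee\big(\neg g(x_j)\wedge\neg f(r_j)\big).
\]
By the Claim, $g(x_j)=f(r_j)$ for each $j$. Consequently,
\[
f[B]=\gen{\{f(r_j)\mid j<\omega\}}\subseteq g[M],
\]
which contradicts $|B|>|M|$. Thus, $h$ has no such extension, and $M$ is not free.
\end{proof}

\begin{theorem}\label{thm: Sigma3}
If $M$ is a free MT-algebra, then the solid elements join-generate $M$, and $\Sigma_3(M)=M$.
\end{theorem}

\begin{proof}
Let $b\ne0$. If no nonzero element below $b$ is solid, then each nonzero $a\le b$ splits by Lemma~\ref{lem: split}, contrary to Lemma~\ref{lem: coding}. So there is a nonzero solid element below each nonzero element. Since $M$ is Boolean, the solid elements join-generate $M$. They belong to $\Sigma_3(M)$ by Lemma~\ref{lem: solid}, and $\Sigma_3(M)$ is closed under joins.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm: main}
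For a frame $L$, the following are equivalent.
\begin{enumerate}
\item $L\cong\O(M)$ for a free MT-algebra $M$.
\item $L\cong\O(M)$ for an MT-algebra $M$ such that, for each $M'\in\MT$, each frame homomorphism $\O(M)\to\O(M')$ extends to an MT-morphism.
\item $L$ has a Boolean reflection.
\item $\N^\alpha L$ is Boolean for some ordinal $\alpha$.
\item $\N^3L$ is Boolean.
\end{enumerate}
In this case, the free MT-algebra over $L$ is $\N^3L$, with $L$ as its frame of opens.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) follows from Lemma~\ref{lem: free}.

(2)$\Rightarrow$(3): Taking $M'$ discrete shows that $\O(M)\to\gen{\O(M)}$ is a Boolean reflection.

(3)$\Rightarrow$(1): A Boolean reflection $e:L\to B$ is one-to-one because $L$ embeds into a Boolean frame. By Lemma~\ref{lem: free}, $B$ with the subframe $e[L]$ is a free MT-algebra.

(1)$\Rightarrow$(5) follows from Theorem~\ref{thm: Sigma3} and Lemma~\ref{lem: tower}, and (5)$\Rightarrow$(4) is trivial.

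(4)$\Rightarrow$(3): If $\N^\alpha L$ is Boolean, then $L\to\N^\alpha L$ is a Boolean reflection. For $\alpha=3$, this also gives the last statement.
\end{proof}

Let $\Frm_{(3)}$ be the full subcategory of $\Frm$ of those $L$ for which $\N^3L$ is Boolean.

\begin{corollary}\label{cor: equivalence}
$ $
\begin{enumerate}
\item The restriction $\O:\FMT\to\Frm_{(3)}$ is an equivalence.
\item Let $\mathbf C$ be a full subcategory of $\Frm$ containing all Boolean frames. There is a functor $F:\mathbf C\to\MT$ such that $\O\circ F$ is naturally isomorphic to the inclusion iff $\mathbf C\subseteq\Frm_{(3)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Combine Theorems~\ref{thm: B} and \ref{thm: main}.

(2) If $\mathbf C\subseteq\Frm_{(3)}$, then $F$ exists by (1). Conversely, let $F$ be given and identify each $L\in\mathbf C$ with $\O(FL)$. Let $h:L\to B$ be a frame homomorphism with $B$ Boolean. By naturality, $Fh:FL\to FB$ extends $h$. Being a Boolean subframe, $B$ is closed under complements and joins in $FB$, so $Fh$ maps $\gen L$ into $B$. Thus, $L\to\gen L$ is a Boolean reflection, and $L\in\Frm_{(3)}$ by Theorem~\ref{thm: main}.
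\end{proof}

\section{Free \texorpdfstring{$T_{1/2}$ and $T_0$}{T1/2 and T0}-algebras}\label{sec: lower}

In this section we match the lower levels of the assembly tower with separation axioms, and use this to show that Theorem~\ref{thm: main} is optimal. The \emph{height} of $L\in\Frm_{(3)}$ is the least $n$ such that $\N^nL$ is Boolean.

\begin{theorem}\label{thm: heights}
Let $M$ be a free MT-algebra and $L=\O(M)$.
\begin{enumerate}
\item $M$ is a $T_{1/2}$-algebra iff $\N L$ is Boolean.
\item $M$ is a $T_0$-algebra iff $\N^2L$ is Boolean.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By definition, $M$ is $T_{1/2}$ iff $\Sigma_1(M)=M$. Now use Lemma~\ref{lem: tower}.

(2) By Lemma~\ref{lem: tower}, we must show that $M$ is $T_0$ iff $\Sigma_2(M)=M$. If $w$ is weakly locally closed, then $\neg w\in\Sigma_1(M)$, so $w\in\Sigma_2(M)$. This gives one implication.

Suppose $\Sigma_2(M)=M$. Each nonzero element then lies above a nonzero $a=\ell\wedge\neg t$ with $\ell\in\LC(M)$ and $t\in\Sigma_1(M)$. We have $\sigma a=a$, and it suffices to find a nonzero weakly locally closed element below $a$. Put $c=\lozenge a$, let $Z$ be the set of open $z$ such that $z\wedge c$ is dense in the frame $\O(M_c)$, and put $w=c\wedge\bigwedge Z$.

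The map $u\mapsto(u\wedge c)^{**}$ is a frame homomorphism from $L$ to the Booleanization of $\O(M_c)$, which is nontrivial. It sends $\neg c$ to $0$ and each $z\in Z$ to $1$. So its extension to $M$ sends $w$ to $1$, and hence $w\ne0$.

Let $u,v$ be open with $u\wedge\neg v\wedge a=0$, and put $z=v\vee\neg\lozenge(u\wedge c)$. Suppose an open $y$ meets $c$. If $y\wedge u\wedge c=0$, then $y\le z$. Otherwise, $y\wedge u$ meets $a$, and so $y$ meets $v\wedge c$. In both cases $y$ meets $z\wedge c$, which shows that $z\in Z$. Therefore, $w\wedge u\wedge\neg v\le c\wedge z\wedge u\wedge\neg v=0$. Thus, $w\le\sigma a=a$.
\end{proof}

\begin{example}\label{ex: low}
Boolean frames have height $0$ and the three-element chain has height $1$. Let $Y=\omega\cup\{\infty\}$, where the nonempty opens are the complements of the finite subsets of $\omega$. Given a frame homomorphism $h$ from $\Omega(Y)$ to a Boolean frame, the elements $y_n=\neg h(Y\setminus\{n\})$ and $y_\infty=\neg\bigvee_{n<\omega}y_n$ are pairwise disjoint and have join $1$. So $A\mapsto\bigvee_{n\in A}y_n$ is a complete homomorphism on $\Pow(Y)$, and it extends $h$. Since $Y$ is $T_0$ but not $T_{1/2}$, the algebra $\Pow(Y)$ is free and $\Omega(Y)$ has height $2$.
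\end{example}

We turn to height $3$. No novelty is claimed for the existence of such frames (compare \cite{Plewe}), but we give a full proof so that optimality can be checked here. The construction is modeled on Laver forcing over an ultrafilter, and the rank argument below is borrowed from that theory (see, e.g., \cite{JS}).

Let $\U$ be a nonprincipal ultrafilter on $\omega$ and let $X=\omega^{<\omega}$. For $t\in X$, write $|t|$ for its length, $tk$ for its extension by $k\in\omega$, and $X_t=\{r\in X\mid t\subseteq r\}$. Let $L$ consist of the sets $U\subseteq X$ that are closed under initial segments and satisfy
\begin{equation}\label{eq: U}
t\in U\implies\{k\mid tk\in U\}\in\U. \tag{$*$}
\end{equation}
Then $L$ is a topology on $X$ in which each $X_t$ is closed. For a frame homomorphism $h$ from $L$ to a Boolean frame $B$, put
\[
c_t=\neg h(X\setminus X_t),\qquad p_t=c_t\wedge\neg\bigvee_kc_{tk},\qquad q=\neg\bigvee_tp_t.
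\]
We have $c_\varnothing=1$, $c_t\le c_s$ if $s\subseteq t$, and $c_s\wedge c_t=0$ if $s$ and $t$ are incomparable. It follows that $p_t\le c_s$ if $s\subseteq t$, and that $p_t\wedge c_s=0$ otherwise.

\begin{lemma}\label{lem: cones}
$\neg h(U)=\bigvee\{c_t\mid t\notin U\}$ for each $U\in L$.
\end{lemma}

\begin{proof}
If $t\notin U$, then $U\subseteq X\setminus X_t$, so $c_t\le\neg h(U)$. If $t$ is minimal in $X\setminus U$, then $U\cup X_t\in L$, and $(U\cup X_t)\cap(X\setminus X_t)=U$ gives $h(U\cup X_t)\le h(U)\vee c_t$. These sets and $U$ cover $X$, so $1=h(U)\vee\bigvee\{c_t\mid t\notin U\}$.
\end{proof}

\begin{lemma}\label{lem: Laver}
There is a free MT-algebra over $L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: bounded}, it suffices to bound $|B|$ when $h[L]$ generates $B$. In that case the $c_t$ generate $B$ by Lemma~\ref{lem: cones}, so each $p_t$ is $0$ or an atom. It remains to bound $|B_q|$.

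Let $I=\{(s,U)\mid s\in U\in L\}$. For $E\subseteq I$, put
\[
e(E)=q\wedge\bigvee\{c_s\wedge h(U)\mid(s,U)\in E\}.
\]
The set of all $e(E)$ is closed under joins and contains each $q\wedge c_s$. We show that it is closed under complements in $B_q$. It then equals $B_q$, and so $|B_q|\le2^{|I|}$.

Given $E$, let $E'$ consist of those $(t,V)\in I$ for which $X_t\cap V$ is disjoint from $X_s\cap U$ for all $(s,U)\in E$. For such pairs, applying $h$ to $U\cap V\subseteq(X\setminus X_s)\cup(X\setminus X_t)$ gives $c_s\wedge h(U)\wedge c_t\wedge h(V)=0$. So $e(E)\wedge e(E')=0$, and we must show that $q\le e(E\cup E')$. Define
\[
G_0=\bigcup\{X_s\cap U\mid(s,U)\in E\cup E'\},\qquad G_{\alpha+1}=G_\alpha\cup\big\{t\mid\{k\mid tk\in G_\alpha\}\in\U\big\},
\]
taking unions at limits, and let $G$ be the eventual value. Since $\U$ is an ultrafilter, $X\setminus G$ satisfies \eqref{eq: U}. If $t\notin G$, then
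\[
V=(X\setminus X_t)\cup\{r\in X_t\mid r'\notin G\text{ whenever }t\subseteq r'\subseteq r\}
\]
belongs to $L$ and $(t,V)\in E'$, so $t\in G_0$, a contradiction. Thus, $G=X$. Call the least $\alpha$ with $t\in G_\alpha$ the \emph{rank} of $t$.

For each $r\in G_0$, choose $(s_r,U_r)\in E\cup E'$ with $r\in X_{s_r}\cap U_r$. Since $t\in X$ has finitely many initial segments, there is $K_t\in\U$ such that for all $k\in K_t$:
\begin{enumerate}[(i)]
\item if $t\notin G_0$, then $tk$ has smaller rank than $t$;
\item if $r\in G_0$, $r\subseteq t$, and $t\in U_r$, then $tk\in U_r$.
\end{enumerate}
The sets $V_n=\{t\mid t(i)\in K_{t\restriction i}\text{ whenever }n\le i<|t|\}$ belong to $L$ and cover $X$. Fix $n$. We prove by induction on rank that
\[
q\wedge c_t\wedge h(V_n)\le e(E\cup E')\quad\text{whenever }|t|\ge n.
\]
If $t\in G_0$, then (ii) gives $X_t\cap V_n\subseteq U_t$, so $c_t\wedge h(V_n)\le c_{s_t}\wedge h(U_t)$. Let $t\notin G_0$. Since $q\wedge p_t=0$, we have $q\wedge c_t\le\bigvee_kc_{tk}$. If $k\notin K_t$, then $tk\notin V_n$, so $c_{tk}\wedge h(V_n)=0$. If $k\in K_t$, then the inductive hypothesis applies to $tk$ by (i). This completes the induction.

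Finally, $\bigvee_nh(V_n)=1$, and the inequalities $q\wedge c_t\le\bigvee_kc_{tk}$ give $q\le\bigvee\{c_t\mid|t|=n\}$ for each $n$. Thus, $q\le e(E\cup E')$.
\end{proof}

\begin{theorem}\label{thm: sharp}
The free MT-algebra over $L$ is not a $T_0$-algebra. Hence, the possible heights of frames are exactly $0$, $1$, $2$, and $3$.
\end{theorem}

\begin{proof}
Let $M$ be this algebra, and define $c_t,p_t,q\in M$ from the embedding $h:L\to M$. The inclusion $L\to\Pow(X)$ extends to a complete homomorphism sending $p_t$ to $\{t\}$, so $p_t\ne0$.

Let $X'$ be $X$ with the finer topology of all sets satisfying \eqref{eq: U}, and let $\RO(X')$ be its algebra of regular open sets. In $X'$, each $X_t$ is clopen and $\bigcup_kX_{tk}$ is dense in $X_t$. So the extension to $M$ of $L\subseteq\Omega(X')\to\RO(X')$ sends $c_t$ to $X_t$, $p_t$ to $0$, and $q$ to $1$. Therefore, $q\ne0$.

Suppose $w=\neg h(U)\wedge\bigwedge_jh(U_j)$ is nonzero. By Lemma~\ref{lem: cones}, $w$ meets $c_t$ for some $t\notin U$, and then $t\in U_j$ for each $j$. All initial segments of $t$ lie in $U_j$, so $p_t\wedge c_s=0$ for each $s\notin U_j$. Using Lemma~\ref{lem: cones} again, we obtain $p_t\le w$. Since $p_t\ne0$, it follows that $w\nleq q$. Thus, no nonzero weakly locally closed element lies below $q$, and $M$ is not $T_0$.

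The last statement follows from Theorems~\ref{thm: main} and \ref{thm: heights} and Example~\ref{ex: low}.
\end{proof}

\section{Hausdorff and normal MT-algebras}\label{sec: higher}

In this section we answer the questions of \cite{BR} about fullness, about Hausdorff frames, and about atoms of normal algebras. We begin with fullness. Its failure can also be extracted from the work on lifting homomorphisms in \cite{BPP,Arrieta,AS}. The next result identifies the algebras at which it fails.

\begin{proposition}\label{prop: full}
Let $i\in\{\frac12,1,2,3,3\frac12,4\}$ and $M\in\MT_i$. All frame homomorphisms $\O(M)\to\O(M')$ with $M'\in\MT_i$ extend to MT-morphisms iff $\N\O(M)$ is Boolean. Moreover, $\O:\MT_i\to\Frm$ is not full.
\end{proposition}

\begin{proof}
Since $M$ is $T_{1/2}$ and $\MT_i$ contains the discrete algebras, the extension property holds iff $M$ is free. If $M$ is free, then $\N\O(M)$ is Boolean by Theorem~\ref{thm: heights}. Conversely, if $\N\O(M)$ is Boolean, then the free algebra over $\O(M)$ exists and is $T_{1/2}$, so it is isomorphic to $M$ by Theorem~\ref{thm: Funayama}.

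The $T_4$-algebra $\Pow([0,1])$ is not free, since a complete extension of $\Omega([0,1])\to\RO([0,1])$ would send each singleton to $0$.
\end{proof}

A frame $L$ is \emph{Hausdorff} if $a=\bigvee\{u\le a\mid u^*\nleq a\}$ for each $a\ne1$, and \emph{strongly Hausdorff} if the diagonal of the corresponding locale is closed. It is \emph{fit} if whenever $a\nleq b$, there is $c$ with $a\vee c=1$ and $c\to b\nleq b$. Fit frames are subfit, and regular frames are strongly Hausdorff (see \cite{PP21}). It is asked in \cite{BR} whether each subfit Hausdorff frame is the frame of opens of a Hausdorff MT-algebra.

Let $T=2^{<\omega}$. For $s\in T$, let $T_s\subseteq T$ and $[s]\subseteq2^\omega$ be the sets of finite and infinite extensions of $s$. For $A\subseteq T$, let $j(A)=\bigcup\{[s]\mid T_s\subseteq A\}$. This is an open subset of the Cantor space, and $j$ preserves $\varnothing$ and finite intersections. Put
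\[
H=\Pow(T)\times\Pow(2^\omega)\times\RO(2^\omega),\qquad
\O(H)=\big\{(A,Y,R)\mid Y\subseteq j(A),\ R\subseteq\operatorname{int}\overline{j(A)}\big\}.
\]
The maps $A\mapsto j(A)$ and $A\mapsto\operatorname{int}\overline{j(A)}$ preserve finite meets, and in particular are monotone. So $\O(H)$ is a subframe of $H$.

\begin{lemma}\label{lem: H}
$H$ is a free $T_1$-algebra that is generated by its clopen elements and is not Hausdorff.
\end{lemma}

\begin{proof}
Let $o=(T,\varnothing,\varnothing)$. For each $x\in H$, both $x\wedge o$ and $x\vee o$ are open. In particular, each element below $\neg o$ is closed. The atoms $(\{s\},\varnothing,\varnothing)$ are clopen, so $H$ is $T_1$. The elements $k_s=(T_s,[s],[s])$ are also clopen, and $\bigwedge_{s\subseteq y}k_s=(\varnothing,\{y\},\varnothing)$ for $y\in2^\omega$. So the clopen elements generate all atoms, hence all $(\varnothing,\varnothing,[s])$, and hence $H$.

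Let $h$ be a frame homomorphism from $\O(H)$ to a Boolean frame $B$. The maps $x\mapsto h(x\wedge o)$ and $x\mapsto h(x\vee o)\wedge\neg h(o)$ are frame homomorphisms from $H$ to $B_{h(o)}$ and $B_{\neg h(o)}$. Their join is a complete homomorphism $H\to B$ extending $h$. Thus, $H$ is free.

Let $a=(\varnothing,\varnothing,R)$ be nonzero, pick $y\in R$, and put $x=(\varnothing,\{y\},\varnothing)$. Let $u\ge a$ and $u'\ge x$ be open elements with first coordinates $A$ and $A'$. Then $y\in\overline{j(A)}\cap j(A')$, so $j(A\cap A')\ne\varnothing$, and hence $u$ meets $u'$. Since $x$ is an atom, this shows that $x\le\lozenge u$ for each open $u\ge a$. But $x\nleq a$, so $a\ne\bigwedge\{\lozenge u\mid a\le u\in\O(H)\}$. As this holds for each nonzero $a\le(\varnothing,\varnothing,2^\omega)$, the algebra $H$ is not Hausdorff.
\end{proof}

\begin{theorem}\label{thm: Hausdorff}
The frame $\O(H)$ is fit, Hausdorff, and strongly Hausdorff, but it is not isomorphic to the frame of opens of any Hausdorff MT-algebra.
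\end{theorem}

\begin{proof}
Let $a\nleq b$ in $\O(H)$. If $a\wedge\neg b$ meets $o$, let $d$ be a clopen atom below $a\wedge\neg b$. Otherwise, let $d=a\wedge\neg b$. In both cases $d$ is closed, $0\ne d\le a\wedge\neg b$, and $b\vee d$ is open. So $c=\neg d$ satisfies $a\vee c=1$ and $b\vee d\le c\to b$. Thus, $\O(H)$ is fit.

Let $a\ne1$ be open, and let $z$ be the join of the clopen $e$ such that $\neg e$ meets $\neg a$. For each such $e$ we have $\neg e\le(a\wedge e)^*$, so $(a\wedge e)^*\nleq a$. To see that $\O(H)$ is Hausdorff, it therefore suffices to show that $a\le z$. If some clopen element and its complement both meet $\neg a$, then $z=1$. Otherwise, $\neg a\le\neg z$, and for each clopen $e$ we have $\neg z\le e$ or $\neg z\le\neg e$. By Lemma~\ref{lem: H}, $\neg z$ is then an atom, so $a=z$.

The joins of clopen elements form a regular subframe $K$ of $\O(H)$. Suppose two frame homomorphisms on $\O(H)$ agree on $K$. After embedding their common codomain into a Boolean frame, we can extend both to $H$, and the extensions coincide since $K$ generates $H$. So $K\to\O(H)$ is an epimorphism, that is, a monomorphism of locales. The diagonal of $\O(H)$ is therefore a pullback of the closed diagonal of $K$, and hence is closed.

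Finally, a Hausdorff MT-algebra whose frame of opens is isomorphic to $\O(H)$ would be isomorphic to $H$ by Theorem~\ref{thm: Funayama}, contrary to Lemma~\ref{lem: H}.
\end{proof}

The last question is settled by a theorem of Madden and Vermeer \cite{MV}: a space is realcompact iff it is the space of points of a regular Lindel\"of frame. Let $\SMT_4$ be the category of spatial $T_4$-algebras.

\begin{proposition}\label{prop: normal}
Each realcompact space is homeomorphic to $\at(M)$ for some $M\in\MT_4$. Consequently, $\at(M)$ need not be normal, and $\SMT_4$ is not reflective in $\MT_4$.
\end{proposition}

\begin{proof}
Let $Y\cong\pt(K)$ with $K$ a regular Lindel\"of frame. Such a frame is subfit and normal (see \cite{PP12}), so its Funayama envelope $M$ is a $T_4$-algebra \cite[Sec.~8]{BR}. Then $M$ is sober \cite[Prop.~7.9]{BR}, and hence $\at(M)\cong\pt(K)\cong Y$ \cite[Rem.~5.17]{BR}.

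Now let $Y$ be the Sorgenfrey plane, which is realcompact and first countable but not normal (see \cite{Engelking}). By the dual adjunction of \cite[Thm.~3.17]{BR}, a reflection of $M$ into $\SMT_4$ would give a $T_4$-space $Y'$ and a continuous map $f:Y'\to Y$ through which each continuous map from a $T_4$-space to $Y$ factors uniquely. Maps from a point show that $f$ is a bijection. Maps from a convergent sequence show that $f^{-1}$ is sequentially continuous, and hence continuous. Thus, $Y\cong Y'$ is normal, a contradiction.
\end{proof}

\section{Conclusions}

The equivalence between spatial sober MT-algebras and spatial frames extends to points with values in any set of Boolean frames. If all Boolean frames are allowed, it becomes an equivalence between $\FMT$ and $\Frm_{(3)}$. The table below records how the assembly tower of $L$ governs the free MT-algebra over $L$.

\begin{center}
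\setlength{\tabcolsep}{12pt}
\begin{tabular}{ll}
\toprule
\bf Frame $L$ & \bf Free MT-algebra over $L$\\ \midrule
$L$ is Boolean & exists and is discrete\\
$\N L$ is Boolean & exists and is $T_{1/2}$\\
$\N^2L$ is Boolean & exists and is $T_0$\\
$\N^3L$ is Boolean & exists\\
$\N^3L$ is not Boolean & does not exist, and no $\N^\alpha L$ is Boolean\\
\bottomrule
\end{tabular}
\end{center}

We end with two questions that our arguments do not decide.
\begin{enumerate}
\item The frame of Theorem~\ref{thm: sharp} is not regular. Is there a regular frame of height $3$?
\item Besides the $T_4$-spaces and the realcompact spaces, which spaces are of the form $\at(M)$ with $M\in\MT_4$?
\end{enumerate}

\end{document}
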